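\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\virt}{\mathrm{virt}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\JKK}{\mathrm{JKK}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Cotangent bundles of arbitrary orbifolds]{Chen-Ruan cohomology of the cotangent bundle of an arbitrary orbifold}
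\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every orbifold the integral Chen-Ruan ring of the cotangent orbifold is the virtual cohomology ring twisted by the Pin double cover. Among connected structure groups, the twist can be dropped exactly for those that lift to $\Spin$ (over $\Z$, $\Q$ or $\R$) or to $\Spin^c$ (over $\C$). For closed spin orbifolds we prove the analogue in integral $K$-theory, where the twist is the transgression of $\frac12p_1$.
\end{abstract}

\maketitle

\section{Introduction}

The Chas-Sullivan product \cite{CS} on the homology of the free loop space of a closed manifold $M$ corresponds, under Viterbo's isomorphism, to the pair of pants product on the Floer homology of $T^*M$ \cite{AbSc,Ab}. Kragh \cite{Kr} and Abouzaid \cite{Ab} found that this comparison requires a local system built from $w_2(M)$. On constant loops the local system is trivial, and all that remains is $H^*(T^*M)\cong H^*(M)$.

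For an orbifold $\GG$ the constant loops form the inertia orbifold $\Lambda\GG$, and already there the comparison has content. On the symplectic side one has the Chen-Ruan ring $H^*_\CR(T^*\GG)$ \cite{CR}. On the side of string topology one has the virtual cohomology $H^*_\virt(\Lambda\GG)$ of Lupercio, Uribe and Xicot\'encatl \cite{LUX}. Its homological counterpart for oriented stacks is the hidden loop product of Behrend, Ginot, Noohi and Xu \cite{BGNX}.

The main theorem of Gonz\'alez, Lupercio, Segovia, Uribe and Xicot\'encatl \cite{GLSUX}, revisited by Hepworth \cite{He}, states that these two rings are isomorphic when $\GG$ is almost complex. Edidin, Jarvis and Kimura \cite{EJK}, working with smooth Deligne-Mumford stacks, pointed out that the two products are not equal. They showed that the rings become isomorphic after tensoring with $\C$, and noted that this does not extend to $K$-theory.

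These comparisons all use a complex structure on $T\GG$. But $T^*\GG$ is symplectic for every $\GG$, and the virtual product needs only a smooth structure. We compare the two rings in this generality. A point of $\Lambda\GG$ is a pair $(x,g)$ with $g$ in the isotropy group of $x$. The two lifts of $g$ to $\Pin(T_x\GG)$ define a rank one local system $P$ on $\Lambda\GG$. Lifts can be multiplied, so virtual cohomology with coefficients in $P$ has a product (Definition \ref{twisted}). Our main result is the following.

\begin{theorem}\label{Main}
Let $\GG$ be any orbifold, not necessarily orientable, compact or effective. With coefficients in any commutative ring there is a canonical isomorphism of graded rings
$$H^*_\CR(T^*\GG)\cong H^*_\virt(\Lambda\GG;P).$$
\end{theorem}

Next we determine when the twist can be dropped. Let $\Gamma$ be a compact connected Lie group and $\rho:\Gamma\to SO(m)$ a representation. A \emph{$\rho$-orbifold} is an orbifold whose tangent bundle is, up to trivial summands, associated by $\rho$ to a principal $\Gamma$-orbibundle.

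\begin{theorem}\label{Sharp}
There is an isomorphism of graded algebras
\begin{equation}\label{untwisted}
H^*_\CR(T^*\GG)\cong H^*_\virt(\Lambda\GG)
\end{equation}
over every commutative ring if $\GG$ is spin, and over $\C$ if $\GG$ is $\Spin^c$. These hypotheses are optimal:
\begin{enumerate}
\item over $\Z$, $\Q$ or $\R$, an isomorphism \eqref{untwisted} exists for all closed $\rho$-orbifolds if and only if $\rho$ lifts to $\Spin(m)$;
\item over $\C$, it exists for all closed $\rho$-orbifolds if and only if $\rho$ lifts to $\Spin^c(m)$.
\end{enumerate}
\end{theorem}

For instance, \eqref{untwisted} fails over $\C$ for an oriented $3$-orbifold, and over $\R$ for the symmetric square of $\C P^1$. In $K$-theory the next characteristic class appears.

\begin{theorem}\label{KMain}
Let $\GG$ be a closed spin orbifold and let $\tau$ be the multiplicative twist on $\Lambda\GG$ transgressed from $\frac12p_1(\GG)\in H^4(\GG;\Z)$. There is an isomorphism of rings
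$$K^*_\JKK(T^*\GG)\cong{}^\tau K^*_\virt(\Lambda\GG).$$
In particular $K^*_\JKK(T^*\GG)\cong K^*_\virt(\Lambda\GG)$ if $\frac12p_1(\GG)=0$.
\end{theorem}

The proofs rest on one observation. Clifford multiplication of lifts of $g$ and $h$ is governed by a skew form, and the same form is the intersection form on the Chen-Ruan obstruction bundle.

Several ingredients are classical. That spin lifts orient fixed sets goes back to Atiyah and Bott \cite{AB}. The expression of a lift through the Cayley transform belongs to the theory of pure spinors \cite{Me}. Our skew form is the orthogonal analogue of Meyer's form \cite{Mey}, and the presentations of Section \ref{Clifford} imitate the generating functions of symplectic geometry. Twisted $\Spin^c$ structures related to those behind Theorem \ref{KMain} occur in work of Alekseev and Meinrenken \cite{AM}.

The last section contains examples and an application to the string topology of symmetric products.

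\section{Virtual orbifold cohomology}

An orbifold is a proper \'etale Lie groupoid $\GG$, on which we fix a Riemannian metric. Its cohomology is that of the classifying space $B\GG$, with coefficients in a fixed commutative ring. For a real orbibundle $W$ and a local system $L$ put
$$H^*\la W;L\ra:=H^*(W,W\setminus0;L).$$
An injective bundle map induces a pull-back on these groups, invariant under homotopy through injective maps. A class for $W$ times a class for $W'$ is a class for $W\oplus W'$. Our signs are those of differential forms, so Thom classes satisfy $U_{W\oplus W'}=U_W\cdot U_{W'}$.

Let $\GG^2$ be the orbifold of triples $(x,g,h)$ with $g,h$ in the isotropy group of $x$. The maps $e_1,e_2,e_{12}:\GG^2\to\Lambda\GG$ send such a triple to $(x,g)$, $(x,h)$ and $(x,gh)$. We write $V=T_x\GG$ and
$$N_g:=(V^g)^\perp=(1-g)V,\qquad n_g:=\dim_\R N_g,$$
and we let $\pr_g$ be the orthogonal projection to $N_g$. The spaces $N_g$ form a bundle $N$ over $\Lambda\GG$, whose three pull-backs to $\GG^2$ are denoted $N_g$, $N_h$, $N_{gh}$.

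In a chart $[Y/G]$ the map $e_{12}$ is the union of the inclusions $Y^{g,h}\to Y^{gh}$. It is therefore a proper representable immersion. Its normal bundle $\nu=V^{gh}\cap(V^{g,h})^\perp$ satisfies
$$N_g+N_h=\nu\oplus N_{gh}.$$
For $W$ and $L$ on $\Lambda\GG$ we have the Pontryagin-Thom map
$$(e_{12})_!:H^*\la\nu\oplus e_{12}^*W;e_{12}^*L\ra\longrightarrow H^*\la W;L\ra .$$
It has degree zero, needs no orientation, and satisfies the projection formula $(e_{12})_!(y\cdot e_{12}^*z)=(e_{12})_!(y)\cdot z$. Consider the injective bundle map
$$\phi:\nu\oplus N_{gh}\longrightarrow N_g\oplus N_h,\qquad \phi(v)=(\pr_gv,\pr_hv).$$
Its cokernel is the excess bundle of the intersection of $Y^g$ and $Y^h$.

\begin{definition}
The \emph{virtual cohomology} of $\GG$ is $H^*_\virt(\Lambda\GG):=H^*\la N\ra$ with the product
\begin{equation}\label{virt}
a\times b=(e_{12})_!\,\phi^*(e_1^*a\cdot e_2^*b).
\end{equation}
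\end{definition}

If $\GG$ is almost complex, the Thom isomorphism identifies $H^*\la N\ra$ with $H^{*-n_g}(\Lambda\GG)$, and $\phi^*$ becomes multiplication by the Euler class of the excess bundle. This recovers the definition in \cite{LUX,GLSUX}. For a global quotient $[Y/G]$ and a field of characteristic zero, we get the $G$-invariant part of $\bigoplus_gH^*(Y,Y\setminus Y^g)$ with the relative cup product
$$H^*(Y,Y\setminus Y^g)\otimes H^*(Y,Y\setminus Y^h)\to H^*(Y,Y\setminus Y^{g,h})\to H^*(Y,Y\setminus Y^{gh}).$$

Let $\Cl(V)$ be the Clifford algebra with $v^2=|v|^2$. The unit vectors generate the group $\Pin(V)$, and the double cover $\Pin(V)\to O(V)$ sends $v$ to the reflection in $v^\perp$. Let $\pm\tilde g$ be the lifts of the isometry by which $g$ acts, and put $P_g:=\Z\tilde g\subset\Cl(V)$. The Clifford algebra is functorial for isometries, so the groups $P_g$ form a local system $P$ on $\Lambda\GG$. We tensor it with the coefficient ring without comment. Clifford multiplication gives an isomorphism $e_1^*P\otimes e_2^*P\cong e_{12}^*P$.

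\begin{definition}\label{twisted}
We set $H^*_\virt(\Lambda\GG;P):=H^*\la N;P\ra$. If $a$ and $b$ are supported on components where $N$ has ranks $n_g$ and $n_h$, their product is
$$a\times b=(-1)^{n_g(|b|-n_h)}\,(e_{12})_!\,\phi^*(e_1^*a\cdot e_2^*b),$$
where the coefficients are multiplied in $\Cl(V)$.
\end{definition}

The sign is $+1$ unless some isotropy element reverses orientation.

\section{Chen-Ruan cohomology}

The metric determines an almost complex structure on $T^*\GG$, compatible with the symplectic form. Along the zero section the tangent bundle is $V_\C=V\otimes\C$. We have $\Lambda T^*\GG=T^*\Lambda\GG$ and $(T^*\GG)^2=T^*(\GG^2)$, and we identify their cohomology with that of the zero sections. The eigenvalues of $g$ on $V_\C$ are symmetric under conjugation, so the age of $g$ is $n_g/2$. Hence
$$H^*_\CR(T^*\GG)=H^{*-n_g}(\Lambda\GG).$$

The obstruction bundle has fibre
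$$\EE=\big(H^{0,1}(\Sigma)\otimes_\C V_\C\big)^{\la g,h\ra}$$
at $(x,g,h)$; see \cite{CR} and \cite[Theorem 1]{He}. Here $\Sigma$ is the $\la g,h\ra$-cover of the Riemann sphere with three branch points and monodromies $g$, $h$, $(gh)^{-1}$. The product $\alpha\star\beta$ is the Gysin image of $e_1^*\alpha\cdot e_2^*\beta\cdot e(\EE)$ under $T^*(\GG^2)\to T^*\Lambda\GG$. This definition makes sense with any coefficients.

In a chart, $T^*Y^{g,h}$ meets the zero section of $T^*Y^{gh}$ cleanly along $Y^{g,h}$, and the induced map of normal bundles is $\nu\subset\nu_\C$. So the collapse map of $T^*(\GG^2)\to T^*\Lambda\GG$ restricts on the zero section to that of $e_{12}$, followed by this inclusion. This is the clean intersection formula \cite[Prop.~3.3]{Qu} before Thom isomorphisms are applied. Writing $s:\nu\to\EE\oplus\nu_\C$ for the map $v\mapsto(0,v)$, we obtain
\begin{equation}\label{CRprod}
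\alpha\star\beta=(e_{12})_!\big(e_1^*\alpha\cdot e_2^*\beta\cdot s^*U_{\EE\oplus\nu_\C}\big).
\end{equation}

We need a description of $\EE$ which remembers its complex structure. For $g\in O(V)$ the Cayley transform $C_g=(1+g)(1-g)^{-1}$ is a skew-adjoint operator on $N_g$. Put
$$\omega_g(a,a'):=-\la C_ga,a'\ra .$$
If $g$ rotates a plane with oriented orthonormal basis $v,w$ by $\theta\in(0,2\pi)$, then
\begin{equation}\label{cot}
\omega_g(v,w)=-\cot(\theta/2).
\end{equation}

\begin{prop}\label{obstruction}
There is a natural isomorphism of real bundles
$$\EE\cong(N_g\cap N_h)/(1-h)V^{gh}.$$
The form $\omega_g+\omega_h$ descends to a symplectic form on the quotient, and the complex structure of $\EE$ is compatible with it.
\end{prop}

\begin{proof}
Put $G=\la g,h\ra$. Taking the $(0,1)$-part of a harmonic form is a real isomorphism $H^1(\Sigma;\R)\to H^{0,1}(\Sigma)$ which carries the Hodge star to multiplication by $i$. Thus $\EE\cong H^1(\Sigma;V)^G$, and the complex structure is compatible with the symplectic form
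$$\Omega(\xi,\xi')=\frac1{|G|}\int_\Sigma\la\xi\wedge\xi'\ra .$$

Place the branch points at $-1,1,\infty$, and cut the sphere along $[-\infty,-1]$ and $[1,\infty]$. The result is a quadrilateral $Q$ with vertices $-1,\infty^-,1,\infty^+$ in counterclockwise order. Here $z^+$ and $z^-$ denote the upper and lower copies of a point $z$ of a cut. The surface $\Sigma$ is obtained from $G\times Q$ by the equivariant identifications $z^+=gz^-$ on the left cut and $z^-=hz^+$ on the right cut.

This gives $\Sigma$ a cell structure with two free orbits of edges. An equivariant $1$-cochain is given by its values $p$ on $[-1,\infty^-]$ and $q$ on $[1,\infty^+]$. It is a cocycle exactly when
$$(g-1)p=(1-h)q=:a .$$
An equivariant $0$-cochain has values $u\in V^g$, $v\in V^h$, $w\in V^{gh}$ at $-1,1,\infty^+$, and its coboundary is $(p,q)=(hw-u,w-v)$. Hence $(p,q)\mapsto a$ identifies $H^1(\Sigma;V)^G$ with $(N_g\cap N_h)/(1-h)V^{gh}$.

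Let $\xi,\xi'$ be equivariant closed forms with cocycles $(p,q)$ and $(p',q')$, and write $\xi=dF$ on $Q$. On the left cut $F(z^+)-F(-1)=g(F(z^-)-F(-1))$. On the right cut $F(z^-)-F(1)=h(F(z^+)-F(1))$. Since $g$ and $h$ are isometries, Stokes' theorem gives
\begin{align*}
\Omega(\xi,\xi')=\int_{\partial Q}\la F,\xi'\ra&=\la F(-1),p'-gp'\ra+\la F(1),q'-hq'\ra\\
&=\la F(1)-F(-1),a'\ra=\la p+a-q,a'\ra .
\end{align*}
Now $\pr_gp=-\frac12(1+C_g)a$ and $\pr_hq=\frac12(1+C_h)a$, while $a'\in N_g\cap N_h$. Therefore $\Omega(\xi,\xi')=\frac12(\omega_g+\omega_h)(a,a')$.
\end{proof}

\section{Stringy $K$-theory}\label{Kdefs}

In this section $\GG$ is closed. It is then the quotient of a closed manifold by a compact Lie group \cite{Pa}, and $K^*$ denotes $\Z$-graded equivariant $K$-theory. We use two standard facts.

First, twists of $K$-theory (gerbes) on such an orbifold are classified by $H^3(-;\Z)$, and their automorphisms by $H^2(-;\Z)$ \cite[\S6]{AtS}. So twists and their isomorphisms may be specified on the classifying space, by $3$-cocycles and by $2$-cochains modulo coboundaries.

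Second, let $W$ have even rank. By a \emph{$\tau$-structure} on $W$ we mean an orientation together with an isomorphism between the twist $\tau$ and the gerbe of local $\Spin^c$ structures of $W$. For $\tau=0$ this is a $\Spin^c$ structure. A $\tau$-structure determines a Thom class in ${}^\tau K^0\la W\ra$, and multiplication by it is an isomorphism from the untwisted $K$-theory of the base to ${}^\tau K^*\la W\ra$. These classes are multiplicative for direct sums; see \cite[\S3]{FHT}. We normalize them so that a complex bundle has Euler class $\lambda_{-1}(W^*)$. All structures are taken up to isomorphism.

The full orbifold $K$-theory $K^*_\JKK(T^*\GG)$ of Jarvis, Kaufmann and Kimura \cite{JKK} is $K^*(\Lambda T^*\GG)=K^*(\Lambda\GG)$, with $\lambda_{-1}(\EE^*)$ in place of $e(\EE)$. Its product is again given by \eqref{CRprod}. The virtual $K$-theory $K^*_\virt(\Lambda\GG)$ is $K^*\la N\ra$ with the product \eqref{virt}.

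We twist the latter by the method of Adem, Ruan and Zhang \cite{ARZ}. Write $\GG^1=\Lambda\GG$ and let $\F_k$ be the free group on $k$ letters. Since $\GG^k$ is the groupoid of functors $\F_k\to\GG$, there are evaluation maps
\begin{equation}\label{ev}
B\GG^k\times B\F_k\longrightarrow B\GG .
\end{equation}
The maps $e_1,e_2,e_{12}$ are induced by three homomorphisms $\F_1\to\F_2$. Let $\lambda$ be an integral $4$-cocycle on $B\GG$. Integrating it over the generating loop of $B\F_1$ gives a $3$-cocycle $\tau$ on $B\Lambda\GG$, the \emph{transgression} of $\lambda$. Integrating it over the $2$-simplex of $B\F_2$ whose edges correspond to $h$, $g$ and $gh$ gives an isomorphism
\begin{equation}\label{taumult}
e_1^*\tau+e_2^*\tau\cong e_{12}^*\tau .
\end{equation}
With it, \eqref{virt} defines a product on ${}^\tau K^*_\virt(\Lambda\GG):={}^\tau K^*\la N\ra$. Formula \eqref{virt} involves no Thom classes, so complex conjugation identifies the products obtained from $\lambda$ and from $-\lambda$.

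\section{Clifford multiplication}\label{Clifford}

In this section $V$ is a Euclidean space and $g,h\in O(V)$ are arbitrary. We identify $\Cl(V)$ with $\bigwedge V$ as a vector space, so that $v_1\cdots v_k=v_1\wedge\dots\wedge v_k$ for orthogonal vectors.

A skew form $\omega$ on a vector space $W$ acts on $\bigwedge W$ by contraction:
$$\iota_\omega(w_1\wedge\dots\wedge w_k)=\sum_{i<j}(-1)^{i+j-1}\omega(w_i,w_j)\,w_1\wedge\cdots\widehat{w_i}\cdots\widehat{w_j}\cdots\wedge w_k .$$
Any two contractions commute. If $W=W_1\oplus W_2$ is $\omega$-orthogonal and $x_i\in\bigwedge W_i$, then
\begin{equation}\label{factor}
\exp(\iota_\omega)(x_1\wedge x_2)=\exp(\iota_\omega)x_1\wedge\exp(\iota_\omega)x_2 .
\end{equation}

\begin{definition}
Let $W$ be a vector space with a skew form $\omega$ and a linear map $\mu:W\to V$. For a nonzero element $o$ of its top exterior power put
$$[W,o]:=\mu_*\exp(\iota_\omega)o\in\Cl(V).$$
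We call $(W,\omega,\mu)$ a \emph{presentation} of $g$ if $[W,o]$ is a nonzero real multiple of $\tilde g$.
\end{definition}

Given two such triples, let $W_1*W_2$ be $W_1\oplus W_2$ with $\mu(a,b)=\mu_1a+\mu_2b$ and
$$\omega\big((a,b),(a',b')\big)=\omega_1(a,a')+\omega_2(b,b')+\la\mu_1a,\mu_2b'\ra-\la\mu_2b,\mu_1a'\ra .$$
The operation $*$ is associative.

\begin{lemma}\label{product}
{\rm(a)} The space $N_g$, with $\omega_g$ and the inclusion into $V$, is a presentation of $g$.

{\rm(b)} We have $[W_1*W_2,o_1\wedge o_2]=[W_1,o_1]\,[W_2,o_2]$ in $\Cl(V)$. In particular, if $W_1$ presents $g$ and $W_2$ presents $h$, then $W_1*W_2$ presents $gh$.
\end{lemma}

\begin{proof}
(a) Split $N_g$ orthogonally into invariant lines and planes. By \eqref{factor} we may treat each separately. On a line $g=-1$, and a unit vector is a lift. On a plane rotated by $\theta$, formula \eqref{cot} gives $[N_g,v\wedge w]=vw-\cot(\theta/2)$. This is a nonzero multiple of $(\cos\frac\theta2\,v+\sin\frac\theta2\,w)\,v$, which lifts the rotation.

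(b) Let $\beta((a,b),(a',b'))=\la a,b'\ra-\la b,a'\ra$ on $V\oplus V$. Since contractions commute and are natural for linear maps, it suffices to prove Wick's formula
$$xy=\mathrm{sum}_*\exp(\iota_\beta)(x'\wedge y''),\qquad x,y\in\textstyle\bigwedge V.$$
Here $x'$ and $y''$ are the copies of $x$ and $y$ on the first and second summand. If $\dim V=1$, the only case to check is $v\cdot v=|v|^2$. For an orthogonal splitting of $V$, each side is the graded tensor product of the corresponding operations on the summands, by \eqref{factor}. The formula follows by induction.
\end{proof}

We write $A^\omega$ for the $\omega$-orthogonal of a subspace $A\subset W$. If $A$ is symplectic with Darboux basis $x_i,y_i$, so that $\omega(x_i,y_i)=1$, we put $o_A=x_1\wedge y_1\wedge x_2\wedge y_2\wedge\cdots$.

\begin{lemma}\label{reduction}
Let $W$ be a presentation of $g$ and put $A=\mu^{-1}(V^g)$. Then $A$ is symplectic, $\ker\mu$ is coisotropic in $A$, and $\mu$ maps $(A^\omega,\omega)$ isomorphically onto $(N_g,\omega_g)$. For a volume element $o'$ of $A^\omega$ we have
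$$[W,o_A\wedge o']=[N_g,\mu_*o'].$$
\end{lemma}

\begin{proof}
Let $E=\ker\mu$ and $D=E\cap E^\omega$. If a nonzero $d\in E$ were orthogonal to all of $W$, then $\exp(\iota_\omega)o$ would be divisible by $d$, and $[W,o]$ would vanish. So $\omega$ embeds $D$ into $(W/E)^*$. Hence there are subspaces $A'\supset E$ such that $\omega$ pairs $A'/E$ perfectly with $D$. Call them admissible.

Let $A'$ be admissible. A vector of $A'$ orthogonal to $A'$ lies in $E$, hence in $D$, hence is zero. So $A'$ is symplectic. By a dimension count $E^\omega\cap A'=D$, so $E$ is coisotropic in $A'$. Choose a Darboux basis of $A'$ with all $x_i\in E$, and a volume element $o'$ of $A'^\omega$. By \eqref{factor},
\begin{equation}\label{darboux}
[W,o_{A'}\wedge o']=\mu_*\Big(\prod_i(1+x_i\wedge y_i)\wedge\exp(\iota_\omega)o'\Big)=\mu_*\exp(\iota_\omega)o' .
\end{equation}
The map $\mu$ is injective on $A'^\omega$. By Lemma \ref{product}(a), the element \eqref{darboux} is $\exp(\iota_{\omega_g})$ applied to a volume element of $N_g$. Comparing terms of top degree gives $\mu(A'^\omega)=N_g$. Comparing the next terms shows that $\mu$ carries $\omega$ to $\omega_g$.

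It remains to see that $A$ is admissible. The map $\pr_g\mu$ has kernel $A$ and is an isomorphism on $A'^\omega$, so $W=A\oplus A'^\omega$. Also $D^\omega=E\oplus A'^\omega$. Therefore $A/E\cong W/D^\omega\cong D^*$.
\end{proof}

Apply the lemma to the presentation $N_g*N_h$ of $gh$. We obtain a symplectic space and an isomorphism
\begin{equation}\label{Theta}
\A=\{(a,b)\in N_g\oplus N_h: a+b\in V^{gh}\},\qquad\Theta:\A\oplus N_{gh}\longrightarrow N_g\oplus N_h .
\end{equation}
Here $\Theta$ is the inclusion on $\A$, and the inverse of $\mu:\A^\omega\to N_{gh}$ on $N_{gh}$. Both $\A$ and $\Theta$ are natural for isometries. They vary continuously in any family in which $n_g$, $n_h$ and $n_{gh}$ are locally constant.

\section{The cotangent orbifold}

Formula \eqref{Theta} defines a symplectic orbibundle $\A$ and a bundle isomorphism $\Theta$ over $\GG^2$. They relate the maps $\phi$ and $s$ which define the two products.

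\begin{prop}\label{bundles}
For a compatible complex structure on $\A$ there is a complex isomorphism $\A\cong\EE\oplus\nu_\C$ under which
$$\Theta\circ(s\oplus1):\nu\oplus N_{gh}\longrightarrow N_g\oplus N_h$$
is homotopic to $\phi$ through injective bundle maps.
\end{prop}

\begin{proof}
The kernel of $\mu$ is the subbundle $E=\{(a,-a):a\in N_g\cap N_h\}$. On $E$ the last two terms in the definition of $\omega$ cancel, so $\omega|_E=\omega_g+\omega_h$. By Proposition \ref{obstruction}, the radical $D$ of $\omega|_E$ is a subbundle and $E/D\cong\EE$, with compatible complex structure.

Choose a complement $R$ to $D$ in $E$, so that $R\cong\EE$. Since $E$ is coisotropic in $\A$, the bundle $D$ is Lagrangian in the symplectic bundle $R^\omega\cap\A$. Choose a compatible complex structure $J$ on the latter. Then $R^\omega\cap\A=D\oplus JD$ is the complexification of $JD$, and $\mu$ maps $JD\cong\A/E$ isomorphically onto $\mu(\A)=\nu$. This gives $\A\cong\EE\oplus\nu_\C$, with $s$ inverse to $\mu|_{JD}$.

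Thus $\psi=\Theta\circ(s\oplus1)$ satisfies $\mu\psi=1$. On the other hand $\mu\phi=\pr_g+\pr_h$ is positive definite on $N_g+N_h$. So $(1-t)\psi+t\phi$ is injective for all $t\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
To an orientation $o$ of $N_g$ assign the lift of $g$ which is a positive multiple of $[N_g,o]$. By Lemma \ref{product}(a) this identifies the orientation system of $N$ with $P$. Let $U\in H^{n_g}\la N;P\ra$ be the resulting Thom class. Then
$$H^*_\CR(T^*\GG)\longrightarrow H^*_\virt(\Lambda\GG;P),\qquad\alpha\mapsto\alpha\cdot U,$$
is an isomorphism of graded modules. We claim that
\begin{equation}\label{Thom}
\Theta^*(e_1^*U\cdot e_2^*U)=U_\A\cdot e_{12}^*U .
\end{equation}
Both sides are Thom classes with coefficients in $e_{12}^*P$, so it is enough to compare them on a fibre. Let $o_g,o_h$ be volume elements of $N_g,N_h$ with associated lifts $\tilde g,\tilde h$. Define $o_{gh}$ by $o_g\wedge o_h=\Theta_*(o_\A\wedge o_{gh})$. Lemmas \ref{reduction} and \ref{product}(b) give
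$$[N_{gh},o_{gh}]=[N_g*N_h,o_g\wedge o_h]=[N_g,o_g]\,[N_h,o_h].$$
So the lift associated with $o_{gh}$ is $\tilde g\tilde h$. Since $o_\A$ is the complex orientation of $\A$, this proves \eqref{Thom}.

In the product of $\alpha\cdot U$ and $\beta\cdot U$, the sign of Definition \ref{twisted} cancels the sign produced by moving $e_2^*\beta$ past $e_1^*U$. Using Proposition \ref{bundles}, then \eqref{Thom}, the projection formula and \eqref{CRprod}, we find
\begin{equation}\label{computation}
\begin{aligned}
(\alpha\cdot U)\times(\beta\cdot U)&=(e_{12})_!\big(e_1^*\alpha\cdot e_2^*\beta\cdot(s\oplus1)^*\Theta^*(e_1^*U\cdot e_2^*U)\big)\\
&=(e_{12})_!\big(e_1^*\alpha\cdot e_2^*\beta\cdot s^*U_{\EE\oplus\nu_\C}\cdot e_{12}^*U\big)\\
&=(\alpha\star\beta)\cdot U .
\end{aligned}
\end{equation}
This proves the theorem.
\end{proof}

\section{Spin structures}

We begin with an additive obstruction to \eqref{untwisted}.

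\begin{lemma}\label{additive}
Let $\GG$ be closed. Over a field of characteristic zero, the two sides of \eqref{untwisted} are isomorphic as graded vector spaces if and only if $N$ is orientable.
\end{lemma}

\begin{proof}
A component of $\Lambda\GG$ on which $N$ is orientable contributes equally to both sides. Suppose there are other components, and let $k$ be the least rank of $N$ on them. In degree $k$ they contribute nothing to the virtual side, while each of those with $n_g=k$ contributes one dimension to the Chen-Ruan side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
\emph{Sufficiency.} Adding a trivial summand to $V$ does not change $P$, so stable structures are enough. In both cases all $n_g$ are even.

Given a spin structure, an isotropy element $g$ acts on the fibre of the principal bundle by an element $\hat g\in\Spin(V)$. This is a generating section of $P$, and $\hat g\hat h=\widehat{gh}$. So $P$ is trivial together with its multiplication, and Theorem \ref{Main} gives \eqref{untwisted}.

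A $\Spin^c$ structure gives in the same way a multiplicative section $\hat g=z\tilde g$ of $P\otimes\C$. If $g^k=1$ then $z^{2k}=1$. So the section is locally constant, and \eqref{untwisted} holds over $\C$.

\emph{Necessity in (2).} Suppose that $\rho$ does not lift to $\Spin^c(m)$. Let $w:\pi_1\Gamma\to\Z/2$ be the obstruction to a spin lift, and let $\Gamma'$ be the commutator subgroup. If $w$ vanished on $\pi_1\Gamma'$, it would factor through the free abelian group $\pi_1(\Gamma/\Gamma')$. It would then be induced modulo $2$ by a character $\chi$ of $\Gamma$, and $(\rho,\chi)$ would lift to $\Spin^c(m)$. Hence the pull-back $\widetilde\Gamma$ of the spin cover to $\Gamma'$ is connected. It is a compact semisimple group with central element $-1$.

Let $T\subset\widetilde\Gamma$ be a maximal torus and let $u$ represent a Coxeter element of the Weyl group. A Coxeter element fixes no nonzero vector, so $t\mapsto utu^{-1}t^{-1}$ is a surjective endomorphism of $T$ with finite kernel. Choose $t$ mapping to $-1$. Then $t$ has finite order. So does $u$, because a power of $u$ lies in that kernel.

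The images $g,h\in\Gamma$ of $t,u$ generate a finite abelian group $G$, and $h$ acts on $P_g$ by $-1$. Since $P$ is the orientation system of $N$, the bundle $N$ is not orientable for the closed $\rho$-orbifold $[S(\R^m\oplus\R)/G]$. Now apply Lemma \ref{additive}.

\emph{Necessity in (1).} By extension of scalars it suffices to work over $\R$. Suppose that $\rho$ does not lift to $\Spin(m)$. Every element of $\pi_1\Gamma$ is represented by a homomorphism $S^1\to\Gamma$. So there is such a homomorphism for which the number $r$ of odd weights among the weights $w_i$ of $\rho$ is odd.

Let $T$ now be a torus of dimension $4r+2$, and $L\to T$ a Hermitian line bundle whose Chern class $c$ is a nondegenerate $2$-form. For $b>4r+1$ let $Y$ be the sphere bundle of $\bigoplus_iL^{w_i}\oplus\R^b$. Let $g=-1\in S^1$ act on $Y$ through $L$. Then $[Y/\la g\ra]$ is a closed $\rho$-orbifold. The normal bundle of $Y^g$ is the sum of the $L^{w_i}$ with $w_i$ odd, and its Euler class is $kc^r$ for some $k\neq0$.

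In degrees at most $4r$ we have $H^*(Y)=H^*(Y^g)=H^*(T)$. In these degrees both the twisted and the untwisted virtual ring are $H^*(T)\oplus H^*(T)x$, where $x$ is the Thom class of the sector of $g$, of degree $2r$. In the untwisted ring $x^2=k^2c^{2r}$. A lift $\tilde g$ is a product of $2r$ orthonormal vectors, so $\tilde g^2=(-1)^r=-1$. By Theorem \ref{Main}, in the Chen-Ruan ring $x^2=-k^2c^{2r}$.

Let $f$ be a graded isomorphism from the untwisted ring to the Chen-Ruan ring. It preserves the subalgebra $H^*(T)$ generated in degree one. So $f(x)=ax+y$ with $a\in\R^\times$ and $y\in H^{2r}(T)$. Since $f(x)^2\in H^*(T)$, we get $y=0$, and then
$$f(c)^{2r}=-a^2c^{2r}.$$
Both $c$ and $f(c)$ are nondegenerate. In dimension $4r+2$, the $2r$-th power of a nondegenerate $2$-form is a nonzero multiple of the contraction of a volume form with the inverse bivector. Hence $f(c)=tc$ for a real number $t$, and $t^{2r}=-a^2$. This is impossible.
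\end{proof}

We turn to $K$-theory. A symplectic bundle $A$ has a canonical $\Spin^c$ structure $\sigma_A$. Call structures $\sigma_g,\sigma_h,\sigma_{gh}$ on $N_g,N_h,N_{gh}$ \emph{compatible} if
\begin{equation}\label{compatible}
\Theta^*(\sigma_g\oplus\sigma_h)=\sigma_\A\oplus\sigma_{gh}.
\end{equation}

In the next two lemmas $V$ is a Euclidean bundle over a finite complex, and $g,h$ are sections of $SO(V)$ with $n_g,n_h,n_{gh}$ locally constant. Let $W$ be a bundle of presentations of $g$. Lemma \ref{reduction} gives $W\cong A\oplus N_g$ with $A$ symplectic, so a $\Spin^c$ structure on $W$ \emph{induces} one on $N_g$. The induced structure is unchanged if $(\omega,\mu)$ is deformed through presentations of $g$.

\begin{lemma}\label{transitive}
Let $W_1,W_2$ be presentations of $g,h$ with $\Spin^c$ structures. The structures induced by $W_1$, $W_2$ and $W_1*W_2$ are compatible.
\end{lemma}

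\begin{proof}
Write $W_1=A_1\oplus N_g$ and $W_2=A_2\oplus N_h$ as in Lemma \ref{reduction}. Multiply $\mu_i$ on $A_i$ by $t\in[0,1]$. By \eqref{darboux} we still have presentations of $g$ and $h$, so this deforms $W_1*W_2$ through presentations of $gh$. At $t=0$ the product is the orthogonal sum $A_1\oplus A_2\oplus(N_g*N_h)$. Its splitting is $(A_1\oplus A_2\oplus\A)\oplus N_{gh}$, given by $\Theta$. All ranks are even, and cancelling $\sigma_{A_1}\oplus\sigma_{A_2}$ yields \eqref{compatible}.
\end{proof}

\begin{lemma}\label{paths}
A family $\gamma$ of paths in $SO(V)$ from $1$ to $g$ determines a $\Spin^c$ structure $\sigma(\gamma)$ on $N_g$, with the following properties.
\begin{enumerate}
\item[(a)] It is natural for pull-backs, and invariant under homotopy with fixed ends.
\item[(b)] If $\gamma_{gh}$ is $\gamma_h$ followed by $t\mapsto\gamma_g(t)h$, then $\sigma(\gamma_g)$, $\sigma(\gamma_h)$, $\sigma(\gamma_{gh})$ are compatible.
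\item[(c)] Let the base be $S^2$, and let $V=\R^r$, $r\geq5$, and $g$ be constant. The difference between $\sigma(\gamma)$ and the constant structure depends only on the class of $\gamma$ in $\pi_2\Omega SO(r)=\pi_3SO(r)$. It defines an isomorphism $\pi_3SO(r)\to H^2(S^2;\Z)$ which is independent of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k\in SO(V)$ has no eigenvalue $-1$, then $N_{-1}=N_{-k}=V$. So $W(k):=N_{-1}*N_{-k}$ is a presentation of $k$ on the fixed bundle $V\oplus V$, and it depends continuously on $k$. By Lemma \ref{reduction}, $W(1)$ is symplectic. We give $V\oplus V$ the resulting $\Spin^c$ structure. Then $W(1)$ induces the trivial structure on $N_1=0$.

Choose $0=t_0\leq\dots\leq t_m=1$ such that $\gamma(t)\gamma(t')^{-1}$ has no eigenvalue $-1$ whenever $t,t'$ lie in the same subinterval. Put $k_i=\gamma(t_i)\gamma(t_{i-1})^{-1}$. Let $\sigma(\gamma)$ be induced by the presentation $W(k_m)*\dots*W(k_1)$ of $g$.

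Adding a subdivision point at $0$ multiplies this presentation by $W(1)$. By Lemma \ref{transitive} with $h=1$, this does not change $\sigma(\gamma)$. Sliding the new point along $[0,1]$ deforms the presentation continuously. So $\sigma(\gamma)$ is invariant under refinement, and hence independent of the subdivision. For (a), use one subdivision for the whole homotopy. Part (b) is Lemma \ref{transitive}.

For (c), note that the family $\gamma$ is homotopic to the concatenation of a fixed path and a family of loops. So by (a) and (b) the difference is a homomorphism on $\pi_3SO(r)$ which does not depend on $g$. We evaluate it on a generator.

For a line $\ell\subset\C^2\subset\R^r$, let $\gamma_\ell(t)$ act by $e^{i\pi t}$ on $\ell$, by $e^{-i\pi t}$ on $\ell^\perp\subset\C^2$, and trivially on $\R^{r-4}$. These paths sweep out $SU(2)$ once, so they represent a generator. Let $y\in H^2(\C P^1;\Z)$ be the Chern class of $\ell$, and subdivide at $t=\frac12$. Then $k_1=k_2=k$ acts by $i$ on $\ell$ and by $-i$ on $\ell^\perp$.

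By \eqref{cot}, the bundle $\A$ of the pair $(-1,-k)$ is $\ell\oplus\overline{\ell^\perp}$ plus a constant bundle, with Chern class $2y$. So the structure induced on $N_k$ has determinant class $-2y$. Likewise the bundle $\A$ of the pair $(k,k)$ is $\overline\ell\oplus\ell^\perp$, with Chern class $-2y$. By \eqref{compatible}, $\sigma(\gamma)$ has determinant class $-4y+2y=-2y$. It therefore differs from the constant structure by the generator $-y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KMain}]
It suffices to find a $\tau$-structure on $N$ whose three pull-backs to $\GG^2$ are compatible, by way of \eqref{taumult}. Its Thom class then satisfies \eqref{Thom}, and the computation \eqref{computation} applies without change.

Add a trivial summand to $V$ so that its rank $r$ is at least $5$. This changes neither $N$ nor $\Theta$. Let $\widetilde B\to B\GG$ be the principal $\Spin(r)$-bundle of $V$. Let $\lambda$ be pulled back from a cocycle representing a generator $\pm\frac12p_1$ of $H^4(B\Spin(r);\Z)$. By the end of Section \ref{Kdefs} we are free to choose the sign. On $\widetilde B$ we have $\lambda=\delta\kappa$, where $\kappa$ comes from $E\Spin(r)$ and represents a generator of $H^3(\Spin(r);\Z)$ on each fibre.

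For $k=1,2$ let $X_k$ be the space of pairs consisting of a point of $B\GG^k$ and a lift to $\widetilde B$ of the map $B\F_k\to B\GG$ given by \eqref{ev}. The fibre of $X_k\to B\GG^k$ is a torsor under
$$\mathrm{Map}(B\F_k,\Spin(r))\simeq\Spin(r)\times(\Omega\Spin(r))^k,$$
which is simply connected. The base and the fibre have CW models with finite skeleta, so $X_k$ has one too. The maps $e_1,e_2,e_{12}$ lift to maps $X_2\to X_1$.

The pull-back of $V$ under \eqref{ev} is flat along $B\F_k$, and a point of $X_k$ trivializes it there. Parallel transport around the generating loop, read in this trivialization, gives a family $\gamma$ over $X_1$ of paths from $1$ to $g$. Over $X_2$, the $2$-simplex of $B\F_2$ gives a homotopy between $e_{12}^*\gamma$ and the concatenation of Lemma \ref{paths}(b).

A $\Spin^c$ structure extends uniquely from the $3$-skeleton, and is determined by its restriction to the $2$-skeleton. So Lemma \ref{paths} gives a $\Spin^c$ structure $\sigma$ on $N$ over $X_1$, whose pull-backs to $X_2$ are compatible. Integrating $\kappa$ over the generating loop trivializes $\tau$ on $X_1$. By Stokes' formula for the $2$-simplex, this trivialization respects \eqref{taumult} on $X_2$. Thus $\sigma$ becomes a $\tau$-structure $\hat\sigma$ over $X_1$, again with compatible pull-backs.

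We must descend $\hat\sigma$ to $\Lambda\GG$. Its orientation descends because the fibres are connected. On a fibre $X$ of $X_1$, both $N$ and $\tau$ are pulled back from a point. Hence $\sigma$ and the trivialization of $\tau$ each differ from the constant one by an element of
$$H^2(X;\Z)=\mathrm{Hom}(\pi_3\Spin(r),\Z).$$
Each of these two elements is a generator which does not depend on the fibre. For $\sigma$ this is Lemma \ref{paths}(c), and for the trivialization it follows from the property of $\kappa$ above. Choose the sign of $\lambda$ so that they cancel. Then $\hat\sigma$ is constant on every fibre.

The difference between $\tau$ and the $\Spin^c$ gerbe of $N$, together with its trivialization $\hat\sigma$ over $X_1$, defines a class in the relative group $H^3(B\Lambda\GG,X_1;\Z)$. The map $X_1\to B\Lambda\GG$ is $2$-connected. By the relative Hurewicz theorem, this group therefore injects into the product of the groups $H^2(X;\Z)$, with one fibre for each component. So the class vanishes, and $\hat\sigma$ is pulled back from a $\tau$-structure over $\Lambda\GG$.

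For this structure the two sides of \eqref{compatible} have the same orientation, and they differ by a class in $H^2(\GG^2;\Z)$ which vanishes on $X_2$. The fibres of $X_2\to B\GG^2$ are simply connected, so the class is zero.
\end{proof}

\section{Final remarks}

We first show the two twists at work in small examples.

\begin{example}\label{complex}
Let $\GG$ be almost complex, and let $\tilde g$ correspond to the complex orientation of $N_g$. Choose a unitary basis $v_j$ of $N_g$ consisting of eigenvectors, with eigenvalues $e^{i\theta_j}$, $0<\theta_j<2\pi$. The standard homomorphism $U(V)\to\Spin^c(V)$ sends $g$ to
$$\prod_je^{i\theta_j/2}\Big(\cos\frac{\theta_j}2-\sin\frac{\theta_j}2\,v_j\cdot Jv_j\Big)=e^{-i\pi\,\age(g^{-1})}\,\tilde g,$$
where ages are taken in $T\GG$. By Theorem \ref{Main}, the Chen-Ruan product of $T^*\GG$ is obtained from the virtual product by multiplying the excess class by
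$$(-1)^{\age(g^{-1})+\age(h^{-1})-\age((gh)^{-1})}.$$
Over $\C$ this sign can be scaled away, in agreement with \cite{EJK}.

Over $\R$ the rings need not be isomorphic. For $[(\C P^1)^2/S_2]$, the degree two part is spanned by the class $y$ of the diagonal and the generator $x$ of the twisted sector. The degree four part has basis $y^2,xy$. In the virtual ring $x^2=y^2$, so $(x-y)(x+y)=0$. In the Chen-Ruan ring $x^2=-y^2$, so no product of two nonzero classes of degree two vanishes. Thus the main theorem of \cite{GLSUX} does not hold with rational or real coefficients.
\end{example}

\begin{example}
Let $G=(\Z/2)^2$ be the diagonal subgroup of $SO(3)$, and consider the oriented orbifold $[S(\R^3\oplus\R)/G]$. Each of the three involutions fixes a circle, whose normal orientation is reversed by the other two. Over $\C$ we get $\dim H^2_\CR(T^*\GG)=3$ and $H^2_\virt(\Lambda\GG)=0$.
\end{example}

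\begin{example}
The twist in Theorem \ref{KMain} cannot be omitted. Let $V$ be the sum of the seven nontrivial real characters of $G=(\Z/2)^3$, and let $Y=S(V\oplus\R)$. The nonzero Stiefel-Whitney classes of $V$ of positive degree are the Dickson invariants, of degrees $4,6,7$. So $[Y/G]$ is spin.

We use the decomposition $K^*_G(X)\otimes\C=\bigoplus_h(K^*(X^h)\otimes\C)^G$ of \cite{AtS2}. Each $Y^{g,h}$ is a sphere of odd dimension, so $K^0_\JKK$ has rank $64$. On the virtual side, a pair $(g,h)$ contributes to $K^0$ exactly when $G$ preserves the orientation of $V^h/V^{g,h}$. This happens when $\la g,h\ra$ is cyclic, and only then. So $K^0_\virt$ has rank $22$.
\end{example}

The embedding theorem for symmetric products in \cite{GLSUX} also holds without a complex structure. It does not even need a $\Spin^c$ structure.

\begin{cor}
Let $Y$ be a closed oriented manifold of dimension $2d$. Over $\C$ there is an embedding of algebras
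$$H^*_\CR(T^*[Y^n/S_n])\hookrightarrow H_{2dn-*}(\mathsf L[Y^n/S_n])$$
into the string topology of the loop orbifold. If $d$ is even, the same holds over $\R$.
\end{cor}

\begin{proof}
At a point $(y_1,\dots,y_n)$, choose on each of the distinct spaces $T_{y_i}Y$ an orthogonal complex structure inducing its orientation. The isotropy group then acts unitarily. The space of choices is connected, and each choice extends to nearby points. So the complex orientations of the $N_g$ define a global orientation of $N$.

We have $\age(g^{-1})=d\,l(g)/2$, where $l(g)$ is $n$ minus the number of cycles of $g$. By the formula in Example \ref{complex}, $(-i)^{d\,l(g)}\tilde g$ is a multiplicative trivialization of $P\otimes\C$. It is real if $d$ is even. So Theorem \ref{Main} gives \eqref{untwisted}. Finally, the inclusion of constant loops embeds the virtual ring of $[Y^n/S_n]$ into the homology of its loop orbifold \cite[\S\S4--5]{LUX}.
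\end{proof}

Two questions remain open here. We have not identified the twist in $K$-theory when $\GG$ is not spin. Nor have we proved the Floer-theoretic conjectures at the end of \cite{GLSUX}. For oriented $\GG$, the system $P$ is the restriction to $\Lambda\GG$ of the local system of spin lifts of the holonomy on the loop orbifold, which is the orbifold version of the system of Kragh and Abouzaid. We expect Theorem \ref{Main} to be the constant loop part of a Viterbo isomorphism for orbifolds with these coefficients.

\end{document}
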